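\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Bisec}{\mathrm{Bisec}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Explicit negatively curved metrics on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broder and Gaussier recently solved Mok's problem by showing that the polydisk carries a complete K\"ahler metric with bisectional curvature at most $-1$. Their proof depends on Jones' complete bounded holomorphic disk, which is obtained from the duality of $H^1$ and BMO.

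We give a short, self-contained proof with an explicit metric. The Broder--Gaussier mechanism extends to immersions into Hilbert space, and there Jones' disk can be replaced by the map $z\mapsto(z,z^2/2,z^4/3,z^8/4,\dots)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A K\"ahler metric has \emph{negatively pinched} bisectional curvature if $\Bisec$ lies between two negative constants. The model is the Bergman metric of the ball $\mathbf{B}^n$. On the bidisk $\mathbf{D}^2$, the Bergman metric is a product, so its bisectional curvature vanishes on pairs of vectors tangent to different factors. The following question, attributed to Mok, asks whether another metric can do better.

\begin{question}\label{Q:Mok}
(Mok). Is there a complete K\"ahler metric on $\mathbf{D}^2$ satisfying $\Bisec\leq-1$?
\end{question}

\noindent The early results were obstructions. Yang \cite{Yan76} ruled out complete K\"ahler metrics with negatively pinched bisectional curvature on $\mathbf{D}^2$. After extensions by Mok \cite{Mok87} and Zheng \cite{Zhe94}, Seshadri--Zheng \cite{SZ08} ruled them out on every product of complex manifolds of positive dimension. Tam--Yu \cite{TY10} weakened the lower curvature bound to $\mathrm{Ric}\geq-A(1+r)^2$, where $r$ is the distance to a fixed point.

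Broder--Gaussier \cite{BG26} answered Question~\ref{Q:Mok} affirmatively. Call a holomorphic immersion $f$ \emph{complete} if the metric $f^\ast\delta$ induced by the flat metric $\delta$ is complete. They observed that a complete bounded immersion into $\mathbf{C}^N$ pulls the Bergman metric of a large ball back to a metric of the required kind, and that such immersions pass to products. The difficulty then lies in finding one for $\mathbf{D}$. For this they invoke a theorem of Jones \cite{Jon79}, whose proof uses Fefferman's $H^1$--BMO duality. Later constructions of such disks proceed by infinite sequences of deformations (see the survey \cite{Ala22}).

This difficulty disappears if the target is allowed to be $\ell^2$. The first theorem contains \cite[Theorem 1.2]{BG26}, which is the statement about $\mathcal{B}$.

\begin{theorem}\label{thm:mechanism}
Write $X\in\mathcal{B}$ if the complex manifold $X$ has a complete bounded holomorphic immersion into some $\mathbf{C}^N$, and $X\in\mathcal{B}_\infty$ if it has one into $\ell^2$. Every member of $\mathcal{B}$ or $\mathcal{B}_\infty$ carries a complete K\"ahler metric with $\Bisec\leq-1$. Each of the two classes is closed under finite products, and contains every manifold that admits a proper holomorphic immersion into one of its members.
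\end{theorem}

\noindent The disk belongs to $\mathcal{B}_\infty$ for an elementary reason. The map $(z,z^2/2,z^4/3,\dots)$ is bounded because $\sum 1/k^2$ converges, and it is complete because $\sum 1/k$ diverges. This gives \cite[Theorem 1.3]{BG26} together with a formula for the metric.

\begin{theorem}\label{thm:Mok}
Let $n\geq1$. On the polydisk $\mathbf{D}^n$, the form
\[
\omega\ :=\ -\sqrt{-1}\,\partial\bar\partial\log\Bigg(2n-\sum_{j=1}^n\sum_{k=1}^\infty\frac{|z_j|^{2^k}}{k^2}\Bigg)
\]
defines a complete K\"ahler metric with $\Bisec\leq-1$.
\end{theorem}

\noindent The proof consists of Lemmas~\ref{lem:curvature} and~\ref{lem:disk}. It uses only two textbook curvature identities and the Hopf--Rinow theorem. We bypass Jones' theorem and do not reprove it. The results of \cite{BG26} on Chern slopes are independent of Mok's problem and are not treated here.

Several ideas are borrowed. The strategy of pulling back the metric of the ball, and the closure properties in Theorem~\ref{thm:mechanism}, come from \cite{BG26}. The link between complete bounded submanifolds and negative holomorphic sectional curvature goes back to Yang \cite{Yan77}. Metrics induced by the ball of $\ell^2$ were studied by Calabi \cite{Cal53} (see also \cite{LZ17}). Lacunary series with square-summable but non-summable coefficients are a classical source of examples in function theory. Playing $\sum1/k$ against $\sum1/k^2$, by moving in orthogonal directions, is the principle behind the constructions of Nadirashvili \cite{Nad96} and Alarc\'on--L\'opez \cite{AL13}. Our contribution is the observation that Mok's problem allows an infinite-dimensional target. Each step can then be given its own coordinate axis, so nothing remains to be constructed.

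\section{K\"ahler metrics induced by the Hilbert ball}

\subsection{Curvature of Hermitian metrics}
\noindent Let $\h$ be a Hermitian metric on a complex manifold $X$, with Chern connection $\nabla$ and curvature
\[
\R^{\h}_{i\bar jk\bar\ell}\ =\ -\partial_i\partial_{\bar j}\h_{k\bar\ell}+\h^{p\bar q}\,\partial_i\h_{k\bar q}\,\partial_{\bar j}\h_{p\bar\ell}.
\]

\begin{definition}
For nonzero $(1,0)$-vectors $\xi,\eta$ at the same point, the \emph{bisectional curvature} of $\h$ is
\[
\Bisec(\xi,\eta)\ :=\ \frac{\R^{\h}(\xi,\bar\xi,\eta,\bar\eta)}{|\xi|_{\h}^2\,|\eta|_{\h}^2}.
\]
\end{definition}

\noindent For a real function $u$, write $u_{\xi\bar\xi}:=\sum\xi^i\bar\xi^j\,\partial_i\partial_{\bar j}u$ for its Levi form. If $V$ is a local holomorphic vector field and $\rho>0$ is smooth, then (see, e.g., \cite{Kob87})
\begin{align}
\big(|V|_{\h}^2\big)_{\xi\bar\xi}\ &=\ |\nabla_\xi V|_{\h}^2-\R^{\h}(\xi,\bar\xi,V,\bar V),\label{eq:Bochner}\\
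\R^{\rho\h}(\xi,\bar\xi,\eta,\bar\eta)\ &=\ \rho\,\Big(\R^{\h}(\xi,\bar\xi,\eta,\bar\eta)-(\log\rho)_{\xi\bar\xi}\,|\eta|_{\h}^2\Big).\label{eq:conformal}
\end{align}
Every vector $\eta$ at $x$ extends to a local holomorphic field $V$ with $\nabla V=0$ at $x$: in coordinates centered at $x$, take $V^k=\eta^k-\Gamma^k_{ij}(x)z^i\eta^j$.

A path $\gamma:[0,1)\to X$ is \emph{divergent} if it eventually leaves each compact set. By the Hopf--Rinow theorem, a metric is complete if and only if all divergent $\mathcal{C}^1$ paths have infinite length.

\textit{Convention.} The form $\sqrt{-1}\,\partial\bar\partial\Phi$ corresponds to the metric $|\xi|^2=\Phi_{\xi\bar\xi}$. The letter $\mathcal{H}$ stands for $\mathbf{C}^N$ or $\ell^2$, with inner product linear in the first variable. A map $f:X\to\mathcal{H}$ is holomorphic if it is locally the sum of a norm-convergent power series. We write $\xi f:=\dd f(\xi)$. As in finite dimensions, $(|f|^2)_{\xi\bar\xi}=|\xi f|^2$, and this is the metric $f^\ast\delta$ when $f$ is an immersion.

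\subsection{Proof of Theorem~\ref{thm:mechanism} and the solution of Mok's problem}
\noindent In finite dimensions, the first lemma is the classical fact that bisectional curvature decreases on complex submanifolds, applied to the ball. The proof below works in any dimension.

\begin{lemma}\label{lem:curvature}
Let $f:X\to\mathcal{H}$ be a holomorphic immersion with $|f|<1$. Then $-\sqrt{-1}\,\partial\bar\partial\log(1-|f|^2)$ defines a K\"ahler metric $\g\geq f^\ast\delta$ with $\Bisec\leq-1$.
\end{lemma}

\begin{proof}
Set $\rho:=1-|f|^2\in(0,1]$. Differentiating $-\log\rho$ gives
\[
|\xi|_{\g}^2\ =\ \frac{|\xi f|^2}{\rho}+\frac{|\langle\xi f,f\rangle|^2}{\rho^2}\ \geq\ |\xi f|^2,
\]
so $\g$ is a K\"ahler metric and $\g\geq f^\ast\delta$.

Let $\h:=\rho\g$, and fix vectors $\xi,\eta$ at $x$. Extend $\eta$ to a local holomorphic field $V$ with $\nabla^{\h}V=0$ at $x$. For any constant $c\in\mathbf{C}$, expanding the squares gives
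\[
|V|_{\h}^2-|Vf+cf|^2+|c|^2\ =\ \rho\,\bigg|\,c-\frac{\langle Vf,f\rangle}{\rho}\bigg|^2.
\]
Choose $c$ so that the right-hand side vanishes at $x$. The left-hand side then has a minimum at $x$, so its Levi form is nonnegative there. Since $Vf+cf$ is holomorphic, \eqref{eq:Bochner} yields, at $x$,
\[
-\R^{\h}(\xi,\bar\xi,\eta,\bar\eta)\ =\ \big(|V|_{\h}^2\big)_{\xi\bar\xi}\ \geq\ |\xi(Vf+cf)|^2\ \geq\ 0.
\]
Finally, $-(\log\rho)_{\xi\bar\xi}=|\xi|_{\g}^2$, so \eqref{eq:conformal} turns this inequality into
\[
\R^{\g}(\xi,\bar\xi,\eta,\bar\eta)+|\xi|_{\g}^2\,|\eta|_{\g}^2\ \leq\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mechanism}]
Let $f:X\to\mathcal{H}$ be a complete bounded holomorphic immersion, rescaled so that $|f|<1$. The metric of Lemma~\ref{lem:curvature} has $\Bisec\leq-1$, and it is complete because it dominates $f^\ast\delta$.

Given finitely many such immersions $f_\nu:X_\nu\to\mathcal{H}_\nu$, the map $\prod f_\nu:\prod X_\nu\to\bigoplus\mathcal{H}_\nu$ is a bounded holomorphic immersion. It induces the Riemannian product of the complete metrics $f_\nu^\ast\delta$, which is complete. If $p:Y\to X$ is a proper holomorphic immersion, then $f\circ p$ is a bounded holomorphic immersion. It is complete, because $p$ sends divergent paths to divergent paths and preserves their induced lengths. Both constructions keep finite-dimensional targets finite-dimensional, so they apply to $\mathcal{B}$ as well as to $\mathcal{B}_\infty$.
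\end{proof}

The second lemma takes the place of Jones' theorem.

\begin{lemma}\label{lem:disk}
Let $m_k:=2^{k-1}$. The map
\[
\varphi:\mathbf{D}\to\ell^2,\qquad\varphi(z)\ :=\ \Big(\frac{z^{m_k}}{k}\Big)_{k\geq1},
\]
is a complete holomorphic immersion with $|\varphi|^2<2$.
\end{lemma}

\begin{proof}
The map $\varphi$ is a power series with bounded coefficients in $\ell^2$, so it is holomorphic on $\mathbf{D}$. It is an immersion because its first component is $z$, and $|\varphi|^2\leq\sum1/k^2<2$.

The radii $r_k:=4^{-1/m_k}$ increase to $1$ and satisfy $r_k^{m_k}=\frac14$ and $r_{k+1}^{m_k}=\frac12$. If $|z|=r_k$ and $|w|=r_{k+1}$, then comparing $k$th components gives
\[
|\varphi(w)-\varphi(z)|\ \geq\ \frac{|w|^{m_k}-|z|^{m_k}}{k}\ =\ \frac{1}{4k}.
\]
Let $\gamma$ be a divergent path in $\mathbf{D}$, and choose $k_0$ with $r_{k_0}>|\gamma(0)|$. For $k\geq k_0$, let $\tau_k$ be the first time at which $|\gamma|=r_k$. These times exist and increase with $k$, so
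\[
\operatorname{length}(\varphi\circ\gamma)\ \geq\ \sum_{k\geq k_0}\big|\varphi(\gamma(\tau_{k+1}))-\varphi(\gamma(\tau_k))\big|\ \geq\ \sum_{k\geq k_0}\frac{1}{4k}\ =\ \infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mok}]
Define $f:\mathbf{D}^n\to(\ell^2)^{\oplus n}\simeq\ell^2$ by
\[
f(z)\ :=\ \frac{1}{\sqrt{2n}}\big(\varphi(z_1),\dots,\varphi(z_n)\big).
\]
By Lemma~\ref{lem:disk}, $f$ is a holomorphic immersion with $|f|<1$, and $f^\ast\delta$ is a product of complete metrics. Moreover, $\omega=-\sqrt{-1}\,\partial\bar\partial\log(1-|f|^2)$. By Lemma~\ref{lem:curvature}, this metric has $\Bisec\leq-1$ and dominates $f^\ast\delta$. In particular, it is complete.
\end{proof}

\textit{Remark.} For $z\in\mathbf{B}^N$, the tensor powers satisfy $|z^{\otimes m}|=|z|^m$. Replacing $z^{m_k}$ by $z^{\otimes m_k}$ in Lemma~\ref{lem:disk} therefore shows that $\mathbf{B}^N\in\mathcal{B}_\infty$. Hence every manifold with a proper holomorphic immersion into a finite product of balls has a complete K\"ahler metric with $\Bisec\leq-1$. This covers the analytic polyhedra and Milnor fibers considered in \cite{BG26}.

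\subsection{A metric in closed form}
\noindent Another choice of coefficients gives a potential that is an elementary function. This variant is not needed for the theorems above.

\begin{proposition}
Let $\psi(t):=-t/\log(1-t)$ for $0<t<1$, and $\psi(0):=1$. Then
\[
-\sqrt{-1}\,\partial\bar\partial\log\big(\psi(|z_1|^2)+\cdots+\psi(|z_n|^2)\big)
\]
defines a complete K\"ahler metric on $\mathbf{D}^n$ with $\Bisec\leq-1$.
\end{proposition}

\begin{proof}
We have $\psi(t)=\int_0^1(1-t)^\alpha\,\dd\alpha$. For $0<\alpha<1$, all nonconstant Taylor coefficients of $(1-t)^\alpha$ are negative. Hence $\psi(t)=1-\sum_{k\geq1}b_kt^k$ with $b_k>0$, and $\phi(z):=(\sqrt{b_k}\,z^k)_{k\geq1}$ is a holomorphic immersion $\mathbf{D}\to\ell^2$ with $|\phi|^2=1-\psi(|z|^2)<1$.

Write $t:=|z|^2$ and $s:=-\log(1-t)$. Suppose $s\geq2$. For $0\leq\alpha\leq1/s$ we have $1-\alpha t\geq\frac12$ and $(1-t)^\alpha\geq e^{-1}$, so
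\[
|\phi'(z)|^2\ =\ \int_0^1\alpha(1-\alpha t)(1-t)^{\alpha-2}\,\dd\alpha\ \geq\ \frac{1}{4e\,s^2(1-t)^2}.
\]
Since $|\dd s|\leq2|\dd z|/(1-t)$, it follows that $|\phi'(z)||\dd z|\geq\frac18|\dd\log s|$ where $s\geq2$. Along a divergent path $s\to\infty$, so $\phi$ is complete. Now apply Lemma~\ref{lem:curvature} to the complete immersion $f:=n^{-1/2}(\phi(z_1),\dots,\phi(z_n))$, for which $1-|f|^2=\frac1n\sum_j\psi(|z_j|^2)$.
\end{proof}

\end{document}
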